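\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\J}{\mathcal{J}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\gs}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\len}{len}

\title[Bessel functions of finite classical groups]{A closed formula for the Bessel functions of finite symplectic, unitary and odd orthogonal groups}
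\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a symplectic, unitary or odd special orthogonal group over a finite field of odd characteristic. We compute the Bessel function of every irreducible generic representation of $G$ at every element of $G$. The formula is built from Gauss sums, Bessel functions of general linear groups, and little $q$-Laguerre and Al-Salam--Carlitz polynomials. It expresses the values on every Bruhat cell as explicit polynomials in the Frobenius traces of one Kloosterman sheaf.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An irreducible representation $\tau$ of a finite reductive group is \emph{generic} if it contains an eigenvector for a nondegenerate character of a maximal unipotent subgroup $U$. This vector is unique up to a scalar, and its normalized matrix coefficient is the \emph{Bessel function} $\J_\tau$. The translates of $\J_\tau$ span the Whittaker model of $\tau$, so a formula for $\J_\tau$ is an explicit construction of the representation.

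For $\GL_n$, Zelingher \cite{Z} gave a recursive formula for all values of $\J_\tau$ in terms of Gauss sums, and identified certain values with traces of Kloosterman sheaves. Cass--Gu--Zelingher \cite{CGZ} recently extended the latter result to other groups, using the sheaves of Heinloth--Ng\^o--Yun \cite{HNY}. Their theorem requires $\tau$ to be a principal series, and it applies only on the Bruhat cell of a minuscule parabolic. They pose the problem of removing these two restrictions. In this paper we remove both for three families of groups.

Let $\F$ be a finite field of odd order $q$, let $n=\lfloor N/2\rfloor\geq 1$, and let $G$ be one of
$$\text{(B)}\ \ \mathrm{SO}_N,\ N \text{ odd}, \qquad \text{(C)}\ \ \mathrm{Sp}_N,\ N\text{ even}, \qquad \text{(U)}\ \ \mathrm{U}_N .$$
Put $\E=\F$ in types B and C, and $\E=\F_{q^2}$ in type U. Modulo scalars and translation by $U$ on both sides, every element in the support of $\J_\tau$ is the identity or an isometry
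$$t(h)=\begin{pmatrix}0&0&h^\dagger\\0&I_{N-2k}&0\\h&0&0\end{pmatrix},\qquad h\in\GL_k(\E),\quad 1\le k\le n .$$
Deligne--Lusztig theory attaches to $\tau$ a multiset $s$ of multiplicative characters of finite fields. In the same way, a generic representation $\sigma$ of $\GL_k(\E)$ is identified with a multiset of $k$ characters. Write $\eps(\cdot)$ for the normalized product of Gauss sums over $\E$ attached to a multiset (Section \ref{sec:gauss}), write $\omega_\tau$ for the central character, with $\omega_\tau(-1)=1$ in type B, and set
\begin{equation}\label{gammadef}
\gamma_\sigma(\tau)=\omega_\tau(-1)^{k}\,\eps(\sigma s^{-1}),\qquad
\lambda(\sigma)=\begin{cases}\eps(\wedge^2\sigma)&\text{(B)},\\ \eps(\mathrm{Sym}^2\sigma)/\eps(\sigma)&\text{(C)},\\ \eps_q(\sigma\sigma^q)&\text{(U)}.\end{cases}
\end{equation}
Here $\eps_q$ is the analogous product over $\F$.

\begin{theorem}\label{main}
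Let $\tau$ be any irreducible generic representation of $G$. For $1\le k\le n$ and $h\in\GL_k(\E)$ we have
$$\psi_0(h)\,\J_\tau(t(h))=(-1)^{\binom k2}\,\frac{|\E|^{k/2}}{q^{d_k/2}}\sum_{\sigma}\mu(\sigma)\,\frac{\gamma_\sigma(\tau)\,\Phi_\sigma(\tau)}{\lambda(\sigma)}\,\J_\sigma\big((-1)^{N+k+1}h\big),$$
where $\sigma$ runs over the irreducible generic representations of $\GL_k(\E)$.
\end{theorem}

In this formula $d_k$ is the dimension of the Grassmannian of isotropic $k$-planes, and $\mu(\sigma)=\dim\sigma/\prod_{i=1}^k(|\E|^i-1)$. The root of unity $\psi_0(h)$ is given by \eqref{psi0} and equals $1$ unless $N=2k$. The factor $\Phi_\sigma(\tau)$ is given in Definition \ref{Phidef}. It equals $1$ unless $\sigma$ and $\sigma^{-q}$ have a character in common. In general it is a product of classical $q$-orthogonal polynomials, evaluated at points which record how often those characters occur in $s$. Since $\J_\sigma$ is known by \cite{Z}, the theorem expresses every value of $\J_\tau$ through Gauss sums.

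The relation with Kloosterman sheaves is as follows. Let $\Kl_\tau$ be the Deligne--Katz Kloosterman sheaf on $\mathbb{G}_{m,\E}$ with characters $s^{-1}$, normalized to have weight zero. Let $\E_m/\E$ be the extension of degree $m$. For $x\in\E_m^\times$, assign degree $m$ to the function
$$K_{m,x}(\tau)=\omega_\tau(-1)^m\,\tr(\Fr_{x,\E_m}\mid\Kl_\tau).$$

\begin{theorem}\label{klthm}
Let $1\le k\le n$. The constants and the functions $\tau\mapsto\J_\tau(t(h))$, for $h\in\GL_j(\E)$ and $j\le k$, span exactly the space of polynomials of degree at most $k$ in the $K_{m,x}$. For fixed type, $q$ and $h\in\GL_k(\E)$, and for $N>2k$, the function $q^{d_k/2}\J_\tau(t(h))$ is given by an explicit such polynomial which depends on $N$ only modulo $4$.
\end{theorem}

For $k=1$ in type B the polynomial is a single trace, as in \cite{CGZ}. On the first non-minuscule cell we find a Fourier transform instead:
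\begin{equation}\label{heis}
q^{2n-3}\sum_{z\in\F^\times}\psi(xz)\,\J_\tau(t(zI_2))=\tr(\Fr_x\mid\wedge^2\Kl_\tau)-1\qquad(x\in\F^\times),
\end{equation}
for every generic representation $\tau$ of $\mathrm{SO}_{2n+1}(\F)$ with $n\geq2$. See Section \ref{sec:examples}.

Curtis \cite{Cu} expressed the Bessel functions of any finite reductive group as sums over $U$ involving Green functions. Outside the general linear case, these had been evaluated only in small rank \cite{R,BR} and at the elements treated in \cite{CGZ}. Liu--Zhang \cite{LZ} showed that for cuspidal $\tau$ the pairing of $\J_\tau(t(\cdot))$ with $\J_\sigma$ is a Rankin--Selberg gamma factor, and deduced converse theorems. Our partition of the support of $\J_\tau$ is the one they use. Gauss sum formulas for doubling gamma factors of $G\times\GL_1$ are due to Yost-Wolff--Zelingher \cite{YZ}. Without the factor $\Phi_\sigma$, Theorem \ref{main} resembles the Mellin--Barnes integrals of Iorgov--Shadura \cite{IS} for Toda wave functions. Al-Salam--Carlitz polynomials appear in the work of Fulman--Stanton \cite{FS} on a different problem about finite classical groups.

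The proof has three steps. First we evaluate the finite analogue of Shahidi's local coefficient for the Levi subgroup $\GL_k\times G$ of a larger classical group (Section \ref{sec:LS}). Local coefficients were written as transforms of Bessel functions by Shahidi \cite{Sha}, and for finite general linear groups by Soudry--Zelingher \cite{SZ}. To reach cuspidal representations we use sheaves on a torus, following an idea of Braverman--Kazhdan \cite{BK}. Next we compute the Plancherel moments of the functions $\gamma_\sigma$ exactly, using the Euler characteristic of the exterior square of a Kloosterman sheaf and of related sheaves (Section \ref{sec:K}). Finally, the local coefficient shows that the unknown coefficient of $\J_\sigma$ in Theorem \ref{main} is a multiple of $\gamma_\sigma$ plus terms from smaller cells. We never compute these terms directly. Different cells are orthogonal, so the terms are forced by the moments (Section \ref{sec:proof}). This is why orthogonal polynomials occur.

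We do not treat characteristic $2$, exceptional groups or even orthogonal groups. For $\mathrm{SO}_{2n}$ there is in general no formula in terms of $s$ and $\omega_\tau$ alone, because the outer automorphism can change $\tau$ while preserving both.

\section{Preliminaries}

We often use the same letter for an algebraic group over $\F$ and its group of rational points. Fix a nontrivial character $\psi$ of $\F$, and put $\psi_{\mathbb K}=\psi\circ\tr_{\mathbb K/\F}$ for a finite extension $\mathbb K$. Fix a prime $\ell\nmid q$ and an isomorphism $\mathbb C\cong\overline{\mathbb Q}_\ell$.

\subsection{Classical groups}\label{sec:groups}
Write $\bar x=x^q$ for $x\in\E$. Give $\E^N$ the sesquilinear form
$$\langle v_i,v_j\rangle=(-1)^i\delta_{i+j,N+1},$$
except that in type B the value $\langle v_{n+1},v_{n+1}\rangle$ is divided by $2$. Let $G^+$ be the isometry group and $Z$ its subgroup of scalars. Then $G^+=G\times\{\pm1\}$ in type B, and $G^+=G$ otherwise. In type B we extend representations of $G$ to $G^+$ by letting $-1$ act trivially.

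Let $U\subset G$ be the upper unitriangular subgroup. In type U we use the standard pinning of $\GL_N$. In types B and C we use the root vectors $E_{i,i+1}+E_{N-i,N+1-i}$ for $i<n$, together with $E_{n,n+1}+2E_{n+1,n+2}$ in type B and $E_{n,n+1}$ in type C. Let $\phi\colon U\to\mathbb G_a$ be the sum of the simple root coordinates. Genericity always refers to $\psi\circ\phi$, and for $\GL_k(\E)$ to $u\mapsto\psi_\E(\sum_i u_{i,i+1})$.

For a $k\times k$ matrix $x$ put $(x^*)_{ij}=(-1)^{i+j}\bar x_{k+1-j,\,k+1-i}$. The automorphism $x\mapsto (x^*)^{-1}$ of $\GL_k(\E)$ preserves the generic character. The matrix $t(h)$ is an isometry when $h^\dagger=(-1)^{N+k}(h^*)^{-1}$. Set
\begin{equation}\label{psi0}
\psi_0(h)=\psi(c+\bar c),\quad c=(h^{-1})_{k1},\quad\text{if }N=2k,\qquad\quad\psi_0(h)=1\quad\text{if }N>2k.
\end{equation}
Let $P_k$ be the stabilizer of the span of $v_1,\dots,v_k$. Its unipotent radical $U_{P_k}$ has order $q^{d_k}$. Put $\Omega_0=U$ and $\Omega_k=\bigcup_{h}Ut(h)U$, the union over $h\in\GL_k(\E)$. The \emph{$k$-corner} of a matrix is its lower left $k\times k$ submatrix.

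\begin{lemma}\label{cells}
Let $0\le j,k\le n$ and $g\in G^+$.
\begin{enumerate}
\item If $g\in Z\Omega_j$, then its $j$-corner is invertible and its $n$-corner has rank $j$.
\item If $g\in Z\Omega_j$ and $\rk(g-1)\le k$, then $j\le k$ and $g\in\Omega_j$.
\item If $k\geq1$, $\rk(g-1)\le k$ and the $k$-corner $h$ of $g$ is invertible, then $g=u\,t(h)\,u'$ with $u,u'\in U$ and $\psi(\phi(uu'))=\psi_0(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because ranks of corners are constant on $(U,U)$-double cosets. An isometry with invertible $j$-corner $h$ lies in the open double coset of $P_j$. It is therefore conjugate under $U_{P_j}$ to
$$t(h)\begin{pmatrix}1&&\\&g_0&\\&&1\end{pmatrix}\begin{pmatrix}1&x&y\\&1&x'\\&&1\end{pmatrix}
=\begin{pmatrix}0&0&h^\dagger\\0&g_0&g_0x'\\h&hx&hy\end{pmatrix}$$
for an isometry $g_0$ of the middle block. Hence $\rk(g-1)\ge j+\rk(g_0-1)$.

In (2) this gives $j\le k$. If $g\in z\Omega_j$ with $z\ne1$, then $z^{-1}g_0$ is unipotent, so $N-j\le\rk(g-1)\le n$. This forces $N=2j$, and then $z\Omega_j=\Omega_j$.

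In (3), take $j=k$. After subtracting the identity from the displayed matrix, the first two block rows must be multiples of the third. This gives $g_0=1$, $x=0$ and $y=h^{-1}-h^\dagger$. The block $y$ contains a simple root coordinate only if $N=2k$, and that coordinate is $y_{k1}=c+\bar c$.
\end{proof}

\subsection{Gauss sums}\label{sec:gauss}
Let $\mathcal X$ be the direct limit of the character groups of the $\F_{q^m}^\times$ under composition with norms. If $Q$ is a power of $q$, the characters of $\F_Q^\times$ are the $\xi\in\mathcal X$ with $\xi^Q=\xi$. Let $\sgn\in\mathcal X$ be the element of order $2$.

For finite multisets $\ba,\ba'$ in $\mathcal X$ we write $\ba+\ba'$ for the union, $\ba\ba'$ for the multiset of pairwise products, and $\ba^i$ for the multiset of $i$-th powers. If $\ba=\{\xi_i\}$, then $\wedge^2\ba=\{\xi_i\xi_j\}_{i<j}$, $\mathrm{Sym}^2\ba=\{\xi_i\xi_j\}_{i\le j}$ and $\det\ba=\prod_i\xi_i$.

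Suppose $\ba^Q=\ba$. Write $\ba$ as a union of multisets $\{\xi,\xi^Q,\dots,\xi^{Q^{e-1}}\}$, with $\xi$ a character of $\mathbb K^\times$ for $\mathbb K=\F_{Q^e}$, and define
$$\eps_Q(\ba)=Q^{-|\ba|/2}\prod\big(-\gs(\xi)\big),\qquad \gs(\xi)=\sum_{x\in\mathbb K^\times}\xi(x)\psi_{\mathbb K}(x).$$
By the Hasse--Davenport relation this does not depend on the decomposition. We have $\eps_Q(\ba^q)=\eps_Q(\ba)$ and $\overline{\eps_Q(\ba)}=(\det\ba)(-1)\,\eps_Q(\ba^{-1})$. Put $\eps=\eps_{|\E|}$.

\begin{lemma}\label{gauss}
\leavevmode
\begin{enumerate}
\item If $\ba^Q=\ba$, then $\eps_Q(\ba)\eps_Q(\ba^{-1})=(\det\ba)(-1)\,Q^{-\mult(1,\ba)}$.
\item If $\ba^{-Q}=\ba$ and $\delta\in\F_{Q^2}^\times$ satisfies $\delta^Q=-\delta$, then
$$\eps_{Q^2}(\ba)=(-1)^{|\ba|}(\det\ba)(\delta)\,(-Q)^{-\mult(1,\ba)}.$$
\end{enumerate}
Here $\det\ba$ is viewed as a character of $\F_Q^\times$ in (1) and of $\F_{Q^2}^\times$ in (2).
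\end{lemma}

\begin{proof}
Part (1) follows from $\gs(1)=-1$ and $\gs(\xi)\gs(\xi^{-1})=\xi(-1)|\mathbb K|$ for $\xi\ne1$. In (2) we may assume that $\ba$ is one orbit of $\xi\mapsto\xi^{-Q}$, and the case $\ba=\{1\}$ is clear. If the orbit has even length $2e$, view $\xi$ as a character of $\F_{Q^{2e}}^\times$. Then both sides equal $\xi(-1)$. If it has odd length $e$, then $\xi$ is a character of $\F_{Q^{2e}}^\times/\F_{Q^e}^\times$. Summing over cosets gives $\gs(\xi)=Q^e\xi(\delta)$, so both sides equal $-\xi(\delta)$.
\end{proof}

\subsection{Blocks and orthogonal polynomials}
From now on $\sigma$ denotes a multiset with $\sigma^{|\E|}=\sigma$, and $\sigma^*=\sigma^{-q}$. Formula \eqref{gammadef}, with $k=|\sigma|$, defines $\gamma_\sigma$ for all such $\sigma$. The multisets $o$ in Table \ref{blocks} are called \emph{blocks}. Distinct blocks are disjoint.

\begin{table}[htbp]
\caption{The blocks. Here $\rho$ denotes an orbit of $\xi\mapsto\xi^q$.}\label{blocks}
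\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Type}&\textbf{Block} $o$&$r_o$\\ \hline
B, C&$\rho+\rho^{-1}$, where $\rho\ne\rho^{-1}$&$q^{-|o|/2}$\\ \hline
B, C&$\rho$, where $\rho=\rho^{-1}$ and $|\rho|>1$&$-q^{-|o|/2}$\\ \hline
B, C&$\{1,1\}$&$q^{-2}$\\ \hline
B&$\{\sgn,\sgn\}$&$q^{-2}$\\ \hline
C&$\{\sgn\}$, the \emph{special} block&$q^{-1}$\\ \hline
U&an orbit of $\xi\mapsto\xi^{-q}$&$(-q)^{-|o|}$\\ \hline
\end{tabular}
\end{table}

For a nonspecial block put $a_o=|\E|^{-|o|/2}$ and $y_o(\tau)=r_o^{\,j}$, where $j$ is the number of copies of $o$ in the multiset $s$ of $\tau$. For the special block put $y_o(\tau)=\sgn(-1)^n\gamma_o(\tau)$. By Lemma \ref{selfdual} below, this is $\pm q^{-j}$, where $2j$ is the multiplicity of $\sgn$ in $s$.

Let $(a;r)_b=\prod_{i=0}^{b-1}(1-ar^i)$, and let $\binom bj_r$ be the Gaussian binomial coefficient. We use the monic little $q$-Laguerre and Al-Salam--Carlitz polynomials
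\begin{align*}
L_b(y;a,r)&=\sum_{j=0}^b(-1)^jr^{\binom j2}\binom bj_r\frac{(a;r)_b}{(a;r)_{b-j}}\,y^{b-j},\\
A_b(y;r)&=\sum_{j=0}^b r^{\binom{j+1}2}\binom bj_r\prod_{i=0}^{b-j-1}(y-r^i).
\end{align*}

\begin{definition}\label{Phidef}
Write $\sigma=\sigma_0+\sum_o b_o\,o$, where $\sigma_0$ contains no block. Then $\sigma_0+\sigma_0^*=\sum_o e_o\,o$ for some integers $e_o\ge0$, and $e_o=0$ if $o$ is special. Put
$$\Phi_\sigma(\tau)=\prod_o\frac{p_o(y_o(\tau))}{y_o(\tau)^{b_o}},\qquad
p_o(y)=\begin{cases}L_{b_o}(y;a_or_o^{e_o},r_o)&\text{if $o$ is not special},\\ A_{b_o}(y;r_o)&\text{if $o$ is special}.\end{cases}$$
\end{definition}

\begin{lemma}\label{orthpoly}
Let $0\le i<b$. The linear functional $y^j\mapsto(a;r)_j$ annihilates $y^iL_b(y;a,r)$. The linear functional $y^j\mapsto(r;r^2)_{\lceil j/2\rceil}$ annihilates $y^iA_b(y;r)$.
\end{lemma}

\begin{proof}
The ratio $(a;r)_{b-j+i}/(a;r)_{b-j}=(ar^{b-j};r)_i$ is a polynomial of degree $i$ in $r^{-j}$. The sum $\sum_j(-1)^jr^{\binom j2}\binom bj_rz^j=(z;r)_b$ vanishes at $z=1,r^{-1},\dots,r^{1-b}$. This proves the first claim.

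The polynomial $A_b$ is the polynomial $U_b^{(a)}$ of \cite{AC} with base $r$ and $a=-r$. These polynomials are orthogonal for the functional with moments $H_j(a)=\sum_i\binom ji_ra^i$. By Pascal's rule, $H_j(-r)=H_j(-1)+H_{j+1}(-1)$. By Gauss's identity, $H_j(-1)$ is $(r;r^2)_{j/2}$ for even $j$ and is zero for odd $j$. This proves the second claim.
\end{proof}

\section{Generic representations and Bessel functions}

We first recall some standard facts; see \cite[Ch.~8]{Ca}, \cite{Cu} and \cite[Ch.~12]{DM}. Let $H$ be a connected reductive group over a finite field, with a rational pinning, maximal unipotent subgroup $U_H$ and Weyl group $W$.

The Bessel functions of the generic representations $\pi$ form a basis of the space of functions on $H$ that transform by $\psi\circ\phi$ under $U_H$ on both sides. Schur orthogonality gives
\begin{equation}\label{schur}
\sum_{g\in H}\J_\pi(xg^{-1}y)\,\J_{\pi'}(g)=\delta_{\pi\pi'}\frac{|H|}{\dim\pi}\,\J_\pi(x)\J_\pi(y).
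\end{equation}
The \emph{Plancherel measure} is the probability measure $\mu(\pi)=\dim\pi/[H:U_H]$. By the dual orthogonality relations, the functions $\pi\mapsto\J_\pi(g)$ and $\pi\mapsto\J_\pi(g')$ are orthogonal in $L^2(\mu)$ whenever $g'\notin U_HgU_H$.

Let $T$ be a rational maximal torus and $\theta$ a character of its group of rational points. The Deligne--Lusztig character $R_T^\theta$ has exactly one generic constituent $\pi(T,\theta)$. It occurs with multiplicity $\pm1$, the sign being that of $R_T^\theta(1)$. Every generic representation arises in this way, and $\pi(T,1)$ is the Steinberg representation $\mathrm{St}$ for every $T$. The decomposition of the regular representation in \cite[\S7]{DL} then gives
\begin{equation}\label{planch}
\int f\,d\mu=\frac1{|W|}\sum_{w\in W}\frac1{|T_w|}\sum_\theta f(\pi(T_w,\theta)).
\end{equation}
For a cocharacter $\nu$ of $T$, let $\theta_\nu\in\mathcal X$ be the composite of $\nu$, the norm from a splitting field of $T$, and $\theta$. Up to $W$, the map $\nu\mapsto\theta_\nu$ depends only on $\pi(T,\theta)$.

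We return to $G$, and let $\epsilon_i$ be the standard coordinate cocharacters. The multiset $s$ of $\tau=\pi(T,\theta)$ consists of the $2n$ characters $\theta_{\pm\epsilon_i}$ in types B and C, and of the $N$ characters $\theta_{\epsilon_i}$ in type U. Thus $s^{-q}=s$. The same recipe over $\E$ identifies the generic representations of $\GL_k(\E)$ with the multisets $\sigma$ of size $k$.

\begin{lemma}\label{support}
The function $\J_\tau$ on $G^+$ is supported on $\bigcup_{j=0}^nZ\Omega_j$.
\end{lemma}

\begin{proof}
If $\J_\tau(g)\neq0$ for a monomial matrix $g\in G$, then conjugation by $g$ preserves $\psi\circ\phi$ on $U\cap g^{-1}Ug$. The image of $g$ in the relative Weyl group is then $w_0w_0^I$ for a set $I$ of simple roots \cite[\S8.1]{Ca}. Let $j$ be the largest index of a simple root outside $I$, or $0$ if there is none. Then $g=t(h)g_0$, where $h\in\GL_j(\E)$ and $g_0$ is a diagonal isometry of the middle block. Since $g_0$ preserves the generic character of that block, it is a scalar $z$. Hence $g=z\,t(z^{-1}h)$.
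\end{proof}

\section{Local coefficients}\label{sec:LS}

Let $H$ be a pinned group over $\F$ as above, with pinned torus $T_0$. For $v\in W$, let $\dot v$ be the product of the images of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ along a reduced word. On the big cell $H^\circ=U_H^-T_0U_H$ define $\wt(u^-tu)=t$ and $f(u^-tu)=\phi(u)$. Let $U_v=U_H\cap\dot vU_H^-\dot v^{-1}$, with set of roots $R_v$. Write $\mathcal L_\psi$ for the Artin--Schreier sheaf. All direct images are derived and have compact support.

\begin{lemma}\label{rankone}
Over $\overline\F$, the direct image of $f^*\mathcal L_\psi$ under $\wt\colon U_v\dot v\cap H^\circ\to T_0$ is isomorphic to the direct image of $\mathcal L_\psi(\sum_\beta b_\beta)$ under
$$\Gm^{R_v}\to T_0,\qquad (b_\beta)\mapsto\prod_\beta\beta^\vee(b_\beta)^{-1}.$$
\end{lemma}

\begin{proof}
Let $C_v(g)$ be the direct image of $f^*\mathcal L_\psi$ from $U_v\dot vg\cap H^\circ$. As $g$ varies, these are the restrictions of one complex on $H\times T_0$. The maps $f$ and $\wt$ are left $U_H^-$-invariant, and $U_v\dot v\cong U_H^-\backslash U_H^-\dot vU_H^-$. Hence $C_v(u^-tgu)$ is the translate of $C_v(g)$ by $v(t)$, tensored with $\mathcal L_\psi(\phi(u))$, and this holds in families over $u^-\in U_H^-$, $t\in T_0$ and $u\in U_H$. If $g\notin H^\circ$, then the connected group $U_H\cap g^{-1}U_H^-g$ contains a $U_H$-conjugate of a simple root subgroup. The equivariance therefore forces $C_v(g)=0$.

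Suppose that $\alpha$ is simple and $vs_\alpha$ is longer than $v$. Then $U_{vs_\alpha}\dot v\dot s_\alpha=U_v\dot v\cdot x_\alpha(\mathbb G_a)\dot s_\alpha$, so $C_{vs_\alpha}(1)$ is obtained by integrating $C_v(x_\alpha(a)\dot s_\alpha)$ over $a\in\mathbb G_a$. The point $a=0$ contributes nothing, and for $b\ne0$ we have
$$x_\alpha(-b^{-1})\dot s_\alpha\in U_H^-\,\alpha^\vee(b)^{-1}x_\alpha(b).$$
Thus $C_{vs_\alpha}(1)$ is the convolution of $C_v(1)$ with the direct image of $\mathcal L_\psi$ under $b\mapsto(v\alpha)^\vee(b)^{-1}$. The lemma follows by induction on the length.
\end{proof}

Let $P=MU_P$ be a rational standard parabolic subgroup, and let $w\in W$ be the element with $U_w=U_P$. Assume that $w$ normalizes $M$. Then $\dot w$ normalizes $U_M=U_H\cap M$ and preserves $\phi$ on it \cite[9.3.5]{Sp}. Let $\len(w)$ be the length of $w$ in the relative Weyl group, and put $z=\prod_{\beta\in R_w}\beta^\vee(-1)$, a central element of $M$. For $u\in U_P$ with $u\dot w^{-1}\in U_P^-MU_P$, let $m(u)$ be the $M$-component of $u\dot w^{-1}$.

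\begin{proposition}\label{LS}
Let $\pi=\pi(T,\theta)$ be a generic representation of $M$. Let $\ba$ be the multiset of the $\theta_{\beta^\vee}$, where $\beta$ runs over the roots of $T$ in $U_P$. Then
$$\sum_u\psi(-\phi(u))\,\J_\pi(m(u))=(-1)^{\len(w)}\,\omega_\pi(z)\,q^{|\ba|/2}\,\eps_q(\ba),$$
where the sum is over the $u\in U_P(\F)$ for which $m(u)$ is defined.
\end{proposition}

\begin{proof}
Let $\Sigma(\pi)=\sum\psi(\phi(u'))\J_\pi(m)$, the sum being over all rational factorizations $u\dot w=u^-mu'$ with $u,u'\in U_P$, $u^-\in U_P^-$ and $m\in M$. Such a factorization is determined by $u'$, and $m=m(u')^{-1}$. After complex conjugation, the claim is
\begin{equation}\label{Sigma}
\Sigma(\pi)=(-1)^{\len(w)}q^{|\ba|/2}\eps_q(\ba^{-1}).
\end{equation}

\emph{Step 1: a complex on $T$.} Let $\mathcal S$ be the intersection complex, placed generically in degree zero, of the closure in $M\times T$ of the set of pairs $(xtx^{-1},t)$. It is defined over $\F$. Over $\overline\F$, identify $T$ with $T_0$ by conjugation in $M$. The Grothendieck--Springer map is small, so $\mathcal S$ is geometrically the direct image of the constant sheaf on $\{(g,yB_M^-):y^{-1}gy\in B_M^-\}$. By the theorem of Lusztig \cite{Lu}, extended to all $q$ by Shoji \cite[Theorem 5.5]{Sho}, the trace function of the character sheaf induced from $(T,\theta)$ is $R_T^\theta$. That is,
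$$R_T^\theta(g)=\sum_{t\in T(\F)}\theta(t)\tr(\Fr\mid\mathcal S_{g,t}).$$
We also have $\J_\pi(m)=\pm|U_M|^{-1}\sum_{x\in U_M}\psi(\phi(x))R_T^\theta(mx^{-1})$, with a sign independent of $\theta$. Hence, up to a constant independent of $\theta$, the sum $\Sigma(\pi)$ equals $\sum_t\theta(t)\tr(\Fr\mid\Psi_t)$ for a complex $\Psi$ on $T$ defined over $\F$. Geometrically, $\Psi$ is the direct image of $\mathcal L_\psi(\phi(u')+\phi(x))$ from the variety of triples $(u,x,yB_M^-)$ such that $u\dot w=u^-mu'$ and $y^{-1}mx^{-1}y\in B_M^-$. The map to $T$ is the torus component $t$ of $y^{-1}mx^{-1}y$.

\emph{Step 2: its geometric isomorphism class.} Stratify by the $U_M$-orbit of $yB_M^-$. If this orbit is not open, then $U_M\cap yU_M^-y^{-1}$ contains a $U_M$-conjugate of a simple root subgroup. This subgroup acts on $x$ by left translation and preserves $t$, so the stratum contributes zero. On the open orbit we may take $y\in U_M$. Put $u_1=y^{-1}uy$ and $y'=\dot w^{-1}y\dot w$. Then
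$$u_1\dot w=(y^{-1}u^-y)\,(y^{-1}mx^{-1}y)\,(y^{-1}xu'y').$$
So $(u,x,y)\mapsto(y,u_1\dot w)$ identifies the open stratum with $U_M\times(U_P\dot w\cap H^\circ)$. Under this identification $t=\wt(u_1\dot w)$ and $\phi(u')+\phi(x)=f(u_1\dot w)$. Thus, up to a shift, $\Psi$ is geometrically isomorphic to the complex $\mathcal G$ of Lemma \ref{rankone} for $v=w$.

\emph{Step 3: comparison of Frobenius structures.} Frobenius permutes the roots of $T$ in $U_P$. This makes $\Gm^{R_w}$ the unit group of an \'etale $\F$-algebra, with trace $\sum b_\beta$, and gives $\mathcal G$ a second Frobenius structure. Let $\mathcal L_\theta$ be the Kummer sheaf of $\theta$. By the K\"unneth formula, $H_c^*(T_{\overline\F},\mathcal G\otimes\mathcal L_\theta)$ is one-dimensional. For the second structure its Frobenius eigenvalue is $\pm q^{|\ba|/2}\eps_q(\ba^{-1})$, with a sign independent of $\theta$.

The two structures differ by an automorphism of $\mathcal G$ over $\overline\F$. Decompose $\mathcal G$ into generalized eigenspaces for this automorphism. The Euler characteristic of each summand is unchanged by twisting with the tame sheaf $\mathcal L_\theta$ \cite{Il}. Hence one and the same summand carries the cohomology for all $\theta$. It follows that $\Sigma(\pi(T,\theta))=c_T\,q^{|\ba|/2}\eps_q(\ba^{-1})$ with $c_T$ independent of $\theta$. Taking $\theta=1$ gives $c_T=\Sigma(\mathrm{St})$.

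It remains to compute $\Sigma(\mathrm{St})$. Take $T=T_0$ and $\theta=1$, and apply Step 2 to trace functions. We get $\Sigma(\mathrm{St})=\sum_{u\in U_P}f_0(u\dot w)$, where $f_0$ is $\psi\circ f$ on $H^\circ$ and zero elsewhere. The function $f_0$ is the Whittaker vector of $\mathrm{Ind}_{B_H^-}^H1$, so it lies in the Steinberg constituent. The sum is the value at $1$ of the standard Hecke operator of $w$ applied to $f_0$. This operator acts on the Steinberg constituent by $(-1)^{\len(w)}$, which proves \eqref{Sigma}.
\end{proof}

\section{Kloosterman sheaves}\label{sec:K}

The goal of this section is the following exact formula.

\begin{proposition}\label{moments}
Let $|\sigma|\le2n-1$. If $\sigma$ is not a union of blocks, then $\int\gamma_\sigma\,d\mu=0$. If $\sigma=\sum_ob_o\,o$, then
$$\int\prod_oy_o^{b_o}\,d\mu=\prod_oM_o(b_o),\qquad
M_o(b)=\begin{cases}(a_o;r_o)_b&\text{if $o$ is not special},\\(r_o;r_o^2)_{\lceil b/2\rceil}&\text{if $o$ is special}.\end{cases}$$
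\end{proposition}

Throughout this section $K=|\sigma|$, and we may assume $K\ge1$. Put $R=n$ in types B and C, and $R=N$ in type U. Put $K'=0$ in type B and $K'=K$ otherwise.

\subsection{Factorization over tori}
A rational maximal torus of $G$ is a product of factors indexed by pairs $(m,\kappa)$, where $\kappa=\pm1$ and the integers $m$ add up to $R$. Put $Q=q^m$. The group of rational points of a factor has order $Q-\kappa$. It is $\F_Q^\times$ if $\kappa=1$, and the norm one subgroup of $\F_{Q^2}^\times$ if $\kappa=-1$. In types B and C the factors correspond to the signed cycles of a signed permutation. In type U they correspond to the cycles of a permutation, and $\kappa=(-1)^m$.

The characters $\theta$ of a factor correspond to the $\xi\in\mathcal X$ with $\xi^Q=\xi^\kappa$. If $\kappa=-1$, then $\theta(-1)=\xi(\delta)$, with $\delta$ as in Lemma \ref{gauss}. The factor contributes $\{\xi^{\pm q^i}\}_{0\le i<m}$ to $s$ in types B and C, and $\{\xi^{(-q)^i}\}_{0\le i<m}$ in type U. Hence $\gamma_\sigma(\tau)$ is the product over the factors of
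\begin{equation}\label{local}
\gamma_{m,\kappa}(\xi)=\theta(-1)^{K'}\cdot\begin{cases}\eps_Q(\sigma\xi^{-1})\,\eps_Q(\sigma\xi^q)&\text{if }\kappa=1,\\ \eps_{Q^2}(\sigma\xi^{-1})&\text{if }\kappa=-1.\end{cases}
\end{equation}
Let $S_{m,\kappa}$ be the average of $\gamma_{m,\kappa}(\xi)$ over $\xi$. Put $S_m=\frac12(S_{m,1}+S_{m,-1})$ in types B and C, and $S_m=S_{m,(-1)^m}$ in type U. By \eqref{planch} and the cycle index formula, $\int\gamma_\sigma\,d\mu$ is the coefficient of $t^R$ in
$$\mathcal Z(t)=\exp\Big(\sum_{m\ge1}S_m\frac{t^m}m\Big).$$

\begin{lemma}\label{selfdual}
Suppose $\sigma=\sigma^*$, and let $\alpha=\mult(1,\sigma)$. There is a sign $c_\sigma$, depending only on $\sigma$, such that
$$\gamma_{m,\kappa}(\xi)=c_\sigma^m\,(\kappa Q)^{-\mult(\xi,\sigma)}\cdot\begin{cases}\theta(-1)^K\kappa^\alpha&\textup{(B)},\\ \kappa^\alpha&\textup{(C)},\\1&\textup{(U)}.\end{cases}$$
In particular, $\gamma_o=c_o^R\,y_o$ for every block $o$.
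\end{lemma}

\begin{proof}
Apply Lemma \ref{gauss} to $\ba=\sigma\xi^{-1}$. When $\kappa=1$ we use that $\sigma\xi^q=(\ba^{-1})^q$.

In type U, the character $\det\sigma$ of $\E^\times$ is trivial on $\F^\times$, and for odd $m$ we may take $\delta\in\E$. This gives the formula with $c_\sigma=(-1)^K(\det\sigma)(\delta)$.

In types B and C, let $\alpha'=\mult(\sgn,\sigma)$. Then $\det\sigma=\sgn^{\alpha'}$ and $K\equiv\alpha+\alpha'$ modulo $2$. The quadratic character of $\F_{Q^2}^\times$ takes the value $(-1)^{(Q+1)/2}$ at $\delta$. This gives the formula with $c_\sigma=(-1)^{\alpha'(q-1)/2}$.

For a block $o$ the last factor in the formula is $1$. If $o$ is not special and a torus factor contributes $j$ copies of $o$ to $s$, then $(\kappa Q)^{-\mult(\xi,o)}=r_o^{\,j}$ by Table \ref{blocks}. For the special block the last assertion is the definition of $y_o$.
\end{proof}

\subsection{An $L$-function}
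Let $\Kl_\sigma$ be the Kloosterman sheaf on $\mathbb{G}_{m,\E}$ with characters $\sigma$, normalized so that
\begin{equation}\label{mellin}
\eps_Q(\sigma\xi)=-Q^{-1/2}\sum_{x\in\F_Q^\times}\xi(x)\tr(\Fr_{x,\F_Q}\mid\Kl_\sigma)
\end{equation}
for all $\F_Q\supset\E$ and all characters $\xi$ of $\F_Q^\times$. By \cite[\S\S4.1, 7.4, 8.8]{Ka}, it is lisse of rank $K$, geometrically irreducible and pure of weight $0$. It is tame at $0$ with characters $\sigma$, and all its slopes at $\infty$ equal $1/K$. The sheaf $\Kl_\tau$ of the introduction is $\Kl_{s^{-1}}$.

\begin{lemma}\label{Lfunction}
Let $K\le2n-1$. Exactly one of the following holds.
\begin{enumerate}
\item We have $S_m=O(q^{-m/2})$, and $\mathcal Z(t)$ is a polynomial of degree less than $R$.
\item We have $S_m=c^m+O(q^{-m/2})$ for some $c$ with $|c|=1$, and $(1-ct)\mathcal Z(t)$ is a polynomial of degree at most $R$.
\end{enumerate}
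In the second case $\sigma=\sigma^*$.
\end{lemma}

\begin{proof}
Let $\mathcal K=\Kl_\sigma(\frac12)$, with trace function $\mathcal K_Q$ over $\F_Q$, and put $e=(-1)^{K'}$. By \eqref{local}, \eqref{mellin} and orthogonality of characters,
$$S_{m,-1}=-\sum_{x^Q=ex,\ x\neq0}\mathcal K_{Q^2}(x),\qquad
S_{m,1}=\begin{cases}\sum_{x\in\F_Q^\times}\mathcal K_Q(x)\mathcal K_Q(ex)&\text{(B, C)},\\ \sum_{x\in\F_Q^\times}\mathcal K_Q(x)\mathcal K_Q(ex^q)&\text{(U)}.\end{cases}$$
Hence $\mathcal Z(t)$ is the $L$-function of the following lisse sheaf $\mathcal F$ on $\mathbb{G}_{m,\F}$.
\begin{itemize}
\item In types B and C with $e=1$, take $\mathcal F=\wedge^2\mathcal K$. Its Swan conductor at $\infty$ is at most $(K-1)/2$.
\item In type C with $e=-1$, take the tensor induction of $\mathcal K$ along the double cover $x\mapsto x^2$, twisted by the quadratic character of the cover. Its pullback is $\mathcal K\otimes[-1]^*\mathcal K$, so its Swan conductor is at most $K/2$.
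\item In type U, choose $\delta\in\E^\times$ with $\delta^q=-\delta$, and pull back $\mathcal K$ by $x\mapsto\delta^Kx$. Take the tensor induction along $\E/\F$, twisted by the quadratic character of $\E/\F$. Its Swan conductor is at most $K$.
\end{itemize}
In each case $\mathcal F$ is tame at $0$ and its Swan conductor is less than $R$. The Grothendieck--Ogg--Shafarevich formula gives $h^1_c-h^2_c<R$.

Geometrically, $\mathcal F$ or its pullback to the double cover is a summand of a tensor product of two irreducible sheaves, whose characters at $0$ are $\sigma$ and $\sigma^q$. Hence $h^2_c\le1$, and $h^2_c=1$ forces $\sigma^q=\sigma^{-1}$. Finally, $\mathcal F$ is pure of weight $-2$. So $H^2_c$ has weight $0$, and by Deligne's theorem $H^1_c$ has weights at most $-1$. The two cases are $h_c^2=0$ and $h_c^2=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moments}]
Suppose that $\sigma$ is not a union of blocks. It suffices to show that case (1) of Lemma \ref{Lfunction} holds, and this is clear if $\sigma\ne\sigma^*$. If $\sigma=\sigma^*$, we are in type B or C, and we use Lemma \ref{selfdual}. At most $K$ characters $\xi$ lie in $\sigma$, and their contribution to $S_m$ tends to zero. In type B with $K$ odd, the sign $\theta(-1)$ has average zero. In all other cases $\alpha$ is odd, and the main terms for $\kappa=1$ and $\kappa=-1$ cancel. Thus $S_m\to0$, as required.

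Now let $\sigma=\sum_ob_o\,o$. By Lemma \ref{selfdual}, $c_\sigma^mS_m\to1$, so case (2) holds with $c=c_\sigma$. The integral of $\prod_oy_o^{b_o}=c_\sigma^R\gamma_\sigma$ is the coefficient of $t^R$ in $\mathcal Z(c_\sigma t)=p(t)/(1-t)$, where $\deg p\le R$. This coefficient is
$$p(1)=\exp\Big(\sum_{m\ge1}\frac{c_\sigma^mS_m-1}m\Big).$$
Only the characters $\xi\in\sigma$ contribute to $c_\sigma^mS_m-1$. The exponent is therefore a sum of contributions of the individual blocks.

Let $o$ be nonspecial, and abbreviate $a_o,b_o,r_o$ to $a,b,r$. The triples $(m,\kappa,\xi)$ which contribute $j\ge1$ copies of $o$ to $s$ give the term $r^{jb}-1$ with total weight
$$\frac1{j(q^{j|o|/2}-1)},\qquad \frac1{j(q^{j|o|/2}-(-1)^j)},\qquad\frac1{2j}\Big(\frac1{q^j-1}+\frac1{q^j+1}\Big),\qquad\frac1{j(q^{j|o|}-(-1)^{j|o|})}.$$
These four weights correspond to row 1, row 2, rows 3 and 4, and row 6 of Table \ref{blocks}. Each equals $a^j/(j(1-r^j))$. So the contribution of $o$ is
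$$-\sum_{j\ge1}\frac{a^j}j\cdot\frac{1-r^{jb}}{1-r^j}=\log(a;r)_b .$$
For the special block the contribution is
$$\sum_{j\ge1}\frac1{2j}\Big(\frac{q^{-jb}-1}{q^j-1}+\frac{(-q^{-j})^b-1}{q^j+1}\Big)=-\sum_{j\ge1}\frac{q^{-j}}j\cdot\frac{1-q^{-2j\lceil b/2\rceil}}{1-q^{-2j}},$$
which is $\log(q^{-1};q^{-2})_{\lceil b/2\rceil}$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Fix $1\le k\le n$. The entry $(h^{-1})_{k1}$ is invariant under upper unitriangular matrices on both sides. So $h\mapsto\psi_0(h)\J_\tau(t(h))$ transforms on both sides by the generic character of $\GL_k(\E)$, and we may write
\begin{equation}\label{expand}
\psi_0(h)\,\J_\tau(t(h))=\sum_{|\sigma|=k}B_\sigma(\tau)\,\J_\sigma(h).
\end{equation}
Let $\mathcal V_j\subset L^2(\mu)$ be the span of the functions $\tau\mapsto\J_\tau(g)$ with $g\in\Omega_j$. Then $\mathcal V_0$ consists of the constants, and $\mathcal V_k$ is spanned by the $B_\sigma$ with $|\sigma|=k$. By Lemma \ref{cells}(1) the sets $Z\Omega_j$ are disjoint, so the spaces $\mathcal V_j$ are mutually orthogonal. Put $\mathcal V_{<k}=\sum_{j<k}\mathcal V_j$.

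\begin{proposition}\label{top}
For $|\sigma|=k$ we have $B_\sigma\equiv C_\sigma\gamma_\sigma$ modulo $\mathcal V_{<k}$, where
$$C_\sigma=(-1)^{\binom k2}\,\omega_\sigma(-1)^{N+k+1}\,\frac{|\E|^{k/2}}{q^{d_k/2}}\,\frac{\mu(\sigma)}{\lambda(\sigma)}.$$
\end{proposition}

\begin{proof}
Let $H$ be the group of Section \ref{sec:groups} of the same type as $G$, in dimension $N+2k$. Let $P$ be its $k$-th maximal parabolic subgroup, so that $M=\GL_k(\E)\times G$. With our pinnings, the lift of an element of the Weyl group of $H$ equals the lift of the corresponding permutation in $\GL_{N+2k}$, as one checks on simple reflections. Hence $\dot w$ and a general element $u\in U_P$ are
$$\dot w=\begin{pmatrix}0&0&I_k\\0&(-1)^kI_N&0\\(-1)^{N+k}I_k&0&0\end{pmatrix},\qquad u=\begin{pmatrix}I_k&X&Y\\0&I_N&X'\\0&0&I_k\end{pmatrix}.$$
The element $m(u)$ is defined exactly when $Y$ is invertible, and then
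$$m(u)=(Y,(-1)^kg_u),\qquad g_u=1-X'Y^{-1}X\in G^+ .$$
Moreover $\psi(\phi(u))=\psi_\E(X_{k1})$, $\len(w)=2nk+\binom{k+1}2$, $z=((-1)^{N+k},1)$ and $|U_P|=|\E|^{2k^2}q^{d_k}$. For $\pi=\sigma\boxtimes\tau$, the multiset $\ba$ of Proposition \ref{LS} is
$$\sigma s^{-1}+\mathrm{Sym}^2\sigma\ \ \text{(B)},\qquad \sigma s^{-1}+\wedge^2\sigma+\sigma\ \ \text{(C)},\qquad\sigma s^{-1}+(\sigma s^{-1})^q+\sigma\sigma^q\ \ \text{(U)}.$$
In all three cases $\eps_q(\ba)=\eps(\sigma s^{-1})\eps(\sigma\sigma^q)/\lambda(\sigma)$. Therefore
\begin{equation}\label{big}
\sum_u\psi_\E(-X_{k1})\J_\sigma(Y)\J_\tau(g_u)=(-1)^{\binom{k+1}2}\omega_\sigma(-1)^{N+k}|\E|^{k^2}q^{d_k/2}\,\frac{\eps(\sigma\sigma^q)}{\lambda(\sigma)}\,\gamma_\sigma(\tau).
\end{equation}

We have $\rk(g_u-1)\le k$. By Lemmas \ref{support} and \ref{cells}, the terms in which the $k$-corner $h$ of $g_u$ is singular lie in $\mathcal V_{<k}$, and in the remaining terms $\J_\tau(g_u)=\psi_0(h)\J_\tau(t(h))$. To count the remaining terms, split $X$ into column blocks $X_1,X_2,X_3$ and $X'$ into row blocks $X_1',X_2',X_3'$, of sizes $k$, $N-2k$, $k$. Since $u$ is an isometry, $X_3'=(-1)^{k+1}X_1^*$. Also $h=-X_3'Y^{-1}X_1$. So $h$ is invertible exactly when $X_1$ is, and then $Y=-X_1h^{-1}X_3'$.

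We claim that each pair $(X_1,Y)$ of invertible matrices comes from exactly $q^{d_k}$ elements $u$. Let $\mathfrak z$ be the space of those $Y$ which occur with $X=0$, so that $q^{d_k}=|\E|^{k(N-2k)}|\mathfrak z|$. The matrix $X$ is arbitrary and determines $X'$, and the condition on $Y$ is $Y\equiv\frac12XX'$ modulo $\mathfrak z$. Taking a commutator in $U_P$ shows that $X_1X_1'\equiv X_3X_3'$. So the condition reads
$$X_3X_3'\equiv Y-\tfrac12X_2X_2'\pmod{\mathfrak z}.$$
The matrix $X_3'$ is fixed and invertible. Hence there are $|\mathfrak z|$ solutions $X_3$ for each $X_2$, which proves the claim.

Put $x'=(-1)^{k+1}x^*$. Modulo $\mathcal V_{<k}$, the left side of \eqref{big} is now
$$q^{d_k}\sum_{x,h\in\GL_k(\E)}\psi_\E(-x_{k1})\,\J_\sigma(-xh^{-1}x')\,\psi_0(h)\J_\tau(t(h)).$$
By \eqref{expand} and \eqref{schur}, this equals
\begin{equation}\label{small}
q^{d_k}\,\omega_\sigma(-1)\,\frac{|\GL_k(\E)|}{\dim\sigma}\,B_\sigma(\tau)\sum_x\psi_\E(-x_{k1})\J_\sigma(x)\J_\sigma(x').
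\end{equation}
To evaluate the last sum, apply Proposition \ref{LS} over $\E$ to $\GL_k\times\GL_k\subset\GL_{2k}$. There the element $u$ with upper right block $x$ has $m(u)=(x,(-1)^{k+1}x^{-1})$. Take $\pi=\sigma\boxtimes\sigma^*$, and note that $\sigma^*$ is the representation $x\mapsto\sigma((x^*)^{-1})$. Since $\len(w)=k^2$ and $\omega_\pi(z)=1$, the sum is $(-1)^k|\E|^{k^2/2}\eps(\sigma\sigma^q)$. Finally, $|\GL_k(\E)|/\dim\sigma=|\E|^{\binom k2}/\mu(\sigma)$. Comparing \eqref{big} with \eqref{small} gives the result.
\end{proof}

Since $C_\sigma\ne0$, induction on $k$ shows that
\begin{equation}\label{span}
\mathcal V_0+\dots+\mathcal V_k=\mathrm{span}\{\gamma_\sigma:|\sigma|\le k\}\qquad(0\le k\le n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{expand}, we must show that $B_\sigma=C_\sigma\gamma_\sigma\Phi_\sigma$. In what follows, $\pm$ denotes a sign independent of $\tau$. We have $\gamma_{\sigma+\sigma'}=\gamma_\sigma\gamma_{\sigma'}$. We also have $\overline{\gamma_\sigma}=\pm\gamma_{\sigma^*}$, because $s^{-q}=s$ and $(\det s)(-1)=1$. In the notation of Definition \ref{Phidef}, Lemma \ref{selfdual} gives
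\begin{equation}\label{poly}
\gamma_\sigma\Phi_\sigma=\gamma_{\sigma_0}\prod_oc_o^{Rb_o}\,p_o(c_o^R\gamma_o).
\end{equation}
Each $p_o$ is monic of degree $b_o$, so $\gamma_\sigma\Phi_\sigma-\gamma_\sigma\in\mathcal V_{<k}$ by \eqref{span}. By Proposition \ref{top}, the difference $B_\sigma-C_\sigma\gamma_\sigma\Phi_\sigma$ lies in $\mathcal V_{<k}$. Since $B_\sigma$ is orthogonal to $\mathcal V_{<k}$, it suffices to show that $\gamma_\sigma\Phi_\sigma$ is orthogonal to every $\gamma_{\sigma'}$ with $|\sigma'|<k$.

Write $\sigma'=\sigma_0'+\sum_ob_o'\,o$, where $\sigma'_0$ contains no block. By \eqref{poly}, the function $\gamma_\sigma\Phi_\sigma\overline{\gamma_{\sigma'}}$ is a linear combination of functions $\gamma_{\sigma''}$, where $\sigma''$ is the union of $\sigma_0+(\sigma_0')^*$ and some blocks. These satisfy $|\sigma''|\le2k-1\le2n-1$, so Proposition \ref{moments} applies. By Table \ref{blocks}, such a $\sigma''$ is a union of blocks only if $\sigma_0'=\sigma_0$. Otherwise the inner product vanishes. If $\sigma_0'=\sigma_0$, the inner product is
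$$\pm\int\prod_oy_o^{e_o+b_o'}p_o(y_o)\,d\mu=\pm\prod_o\Lambda_o\big(y^{b_o'}p_o(y)\big),$$
where $\Lambda_o$ is the linear functional $y^j\mapsto M_o(e_o+j)$. For a nonspecial block we have $M_o(e_o+j)=M_o(e_o)\,(a_or_o^{e_o};r_o)_j$, and for the special block $e_o=0$. Since $|\sigma'|<|\sigma|$, some block has $b_o'<b_o$. The factor of this block vanishes by Lemma \ref{orthpoly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{klthm}]
For a character $\xi$ of $\E_m^\times$, let $\sigma=\{\xi^{|\E|^i}\}_{0\le i<m}$. Applying \eqref{mellin} to $\Kl_\tau$ gives
$$\gamma_\sigma=-|\E|^{-m/2}\sum_{x\in\E_m^\times}\xi(x)K_{m,x}.$$
By Mellin inversion, these $\gamma_\sigma$ and the $K_{m,x}$ span the same space. Every multiset $\sigma$ is a union of multisets of this form, and $\gamma_\sigma$ is multiplicative in $\sigma$. So the first assertion follows from \eqref{span}. For the second, substitute the last display into \eqref{poly} and then into Theorem \ref{main}. Apart from $q^{d_k/2}$, the dimension $N$ enters only through the parities of $N$ and $R$.
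\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Type B, the minuscule cell}
For $k=1$ we have $d_1=2n-1$ and $\lambda=\Phi=1$. Theorem \ref{main} and \eqref{mellin} give
$$\tr(\Fr_{-1/h}\mid\Kl_\tau)=-q^{(2n-1)/2}\,\J_\tau(-t(h))\qquad(h\in\F^\times).$$
This has the same form as the identity of \cite{CGZ} for principal series.

\subsection{Type B, the second cell}
Let $k=2$ and $h=zI_2$. Then $d_2=4n-5$, $\lambda(\sigma)=\eps(\omega_\sigma)$ and $\J_\sigma(h)=\omega_\sigma(z)$. Summing against $\psi(xz)$ cancels $\lambda(\sigma)$, and we obtain
$$\sum_{z\in\F^\times}\psi(xz)\J_\tau(t(zI_2))=q^{4-2n}\sum_\sigma\mu(\sigma)\,\gamma_\sigma(\tau)\Phi_\sigma(\tau)\,\omega_\sigma(x)^{-1}.$$
By \eqref{planch} for $\GL_2$ and \eqref{mellin}, the last sum without $\Phi_\sigma$ equals $q^{-1}\tr(\Fr_x\mid\wedge^2\Kl_\tau)$. The blocks of size $2$ are the $\sigma$ with $\omega_\sigma=1$. They have total measure $1/(q-1)$, and for them $\gamma_\sigma\Phi_\sigma=\gamma_\sigma-(1-q^{-1})$. So $\Phi_\sigma$ subtracts $q^{-1}$ from the sum, which proves \eqref{heis}.

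\subsection{Type C, the first cell}
For $k=1$ only the special block can occur. Theorem \ref{main} becomes
$$\psi_0(h)\J_\tau(t(h))=\frac{q^{1-n}\omega_\tau(-1)}{q-1}\sum_\eta\frac{\eps(\eta s)\,\eps(\eta)}{\eps(\eta^2)}\,\eta(h)+q^{-n}\,\gs(\sgn)\,\sgn\big((-1)^nh\big),$$
where $\eta$ runs over the characters of $\F^\times$. The last term comes from the Al-Salam--Carlitz polynomial $A_1(y;q^{-1})=y-1+q^{-1}$.

\end{document}
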